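# Searching cycles in high-dimensional systems with one direction per lattice point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced variational schemes locate periodic orbits by correcting a guess loop inside local coordinate frames, whose dimension is normally taken larger than the number $n_u$ of unstable directions. In the current work, one direction per lattice point is shown to be enough, whatever $n_u$ is. The direction is built from the defect of the loop and from white noise carried forward over one segment. No adjoint equation, Floquet vector or orthogonalization is needed, and the storage is that of a few copies of the loop. Exponential convergence of the nonlinear iteration is proved under a condition that differs from the Kantorovich condition for the full Newton method only in its constants. The rate is set by a condition number and an effective dimension, with no further dependence on the period or the phase space dimension. On a family with arbitrarily many unstable directions, the number of integrations is within a constant factor of a lower bound for all schemes based on forward integration over the segments. For the Kuramoto–Sivashinsky equation, the effective dimension is bounded independently of the truncation.

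## I. INTRODUCTION

Irregular motion in fluids, flames and oscillator networks is organized by unstable periodic orbits (cycles). They reproduce coherent structures of turbulence [1] and give long-time averages through cycle expansions [2]. Their use in large systems is limited mainly by the cost of finding them.

The variational method of Lan and Cvitanović [3] deforms a whole loop into a cycle and is very robust. With $N$ lattice points in $d$ dimensions, however, it solves a linear system of order $Nd$ at every step. Several ways around this are known.

Recursive projection and Newton–Picard methods [4,5] use Newton's method on a subspace containing all unstable directions and forward evolution on the rest. Projected shadowing [6] has the same structure. Newton–Krylov methods, with single shooting [7], multiple shooting [8] or, most recently, a preconditioned loop [9], store a Krylov basis instead. Their restarted and short-recurrence variants save memory but have no general convergence guarantee. Adjoint descent [10,11] needs little memory but requires the adjoint equations, which a simulation code often does not provide. Random descent [12] needs neither a basis nor an adjoint, but its guaranteed rate is inversely proportional to the number of unknowns, here $Nd$.

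Wang and Lan [13] projected the variational equation onto $n$-dimensional frames transported along the loop. They chose $n$ larger than the number of positive Lyapunov exponents and observed exponential convergence numerically. They also saw slow convergence with $n=9$ in a system with 33 expanding directions, attributed it to the rotation of the frames, and left the necessary dimension as an open question. The question matters in spatially extended chaos, where $n_u$ grows with the system size. Frames with $n>n_u$ take $O(Ndn)$ storage and $O(Ndn^2)$ operations to orthogonalize.

In the current work, we show that $n=1$ suffices when the frames are drawn anew at every step. With $O(Nd)$ storage, the expected defect is reduced by a factor $\varepsilon$ in

$$O\big(\kappa\sqrt{DD_*}\,\ln(1/\varepsilon)\big)$$

forward integrations around the loop, once the loop is in the Newton basin. Here $\kappa$ bounds the condition number of the loop equation, and $D,D_*$ measure how many directions survive one segment of evolution. To our knowledge, no earlier adjoint-free cycle search combines this storage with a proved rate free of explicit factors of $N$ and $d$.

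Several ingredients are borrowed. Gradient estimates from random directions and their acceleration are found in Refs. [12,14,15], and rates governed by the trace of a Hessian in Ref. [16]. That trace is of order $Nd$ for the loop equation, so these results do not give the bound above. Sampling the range of an operator with Gaussian vectors comes from Ref. [17]. The new step is to use the form $I-K$ of the loop equation: either the defect itself or forward-evolved noise always gives a substantial descent.

In Sec. II, the variational equation is put in this form. In Sec. III, the convergence theorem is proved and the frames are constructed. Section IV treats long cycles, the lower bound and the Kuramoto–Sivashinsky equation, and Sec. V is a summary. All results are analytical and assume exact integration.

## II. THE VARIATIONAL PRINCIPLE ON A SEGMENTED LOOP

Consider $\dot x=v(x)$ in $\mathbb R^d$, with $v$ of class $C^2$ and flow $f^t$. The variational method drives the mismatch between the loop velocity $\tilde v$ and the flow velocity to zero in a fictitious time $\tau$:

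$$\partial_\tau(\tilde v-\lambda v)=-(\tilde v-\lambda v). \tag{1}$$

Here $\lambda$ adjusts the period. We use the multiple shooting form of this principle, from which it was derived in Ref. [3]. A loop $X=(x_i,t_i)$ consists of $N$ points and $N$ positive flight times, with indices modulo $N$. Its defect is

$$r_{i+1}(X)=f^{t_i}(x_i)-x_{i+1}, \tag{2}$$

and Eq. (1) becomes $dr/d\tau=-r$. We write $|\cdot|$ for the Euclidean norm at one point, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the Euclidean norm and product on the whole loop.

Let $\bar X$ be the initial guess and $\bar v_i=v(\bar x_i)$. The freedom of sliding points along the orbit is removed by keeping $\bar v_i\cdot(x_i-\bar x_i)=0$. All loops below obey this constraint.

Put $A_i=\partial f^{t_i}(x_i)/\partial x_i$ and $w_{i+1}=v(f^{t_i}(x_i))$. One vector $z_i\in\mathbb R^d$ encodes both the displacement of a point and the change of the preceding flight time:

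$$\delta x_i=Q_iz_i,\qquad \delta t_{i-1}=-\frac{\bar v_i\cdot z_i}{\bar v_i\cdot w_i},\qquad Q_i=I-\frac{w_i\bar v_i^{T}}{\bar v_i\cdot w_i}. \tag{3}$$

We abbreviate this as $\delta X=\Psi z$. Since $\delta x_i-w_i\delta t_{i-1}=z_i$, the map $\Psi$ is a bijection onto the allowed variations. Linearizing Eq. (2) gives

$$\delta r=-Lz,\qquad L=I-K,\qquad (Kz)_{i+1}=B_iz_i,\qquad B_i=A_iQ_i. \tag{4}$$

The full variational step is $z^*=L^{-1}r$. Applying $K$ takes one tangent integration over each segment, which we call a *sweep*. The transpose $K^T$ will appear only in proofs.

Let $\Omega$ be the connected component of $\{X:\|r(X)\|\le\|r(\bar X)\|\}$ that contains $\bar X$. We make the usual assumption under which the full descent reaches a cycle.

**Assumption A.** The set $\Omega$ is compact, and on it $\bar v_i\cdot w_i\ne0$ and

$$\|B_i\|\le a,\qquad \|L^{-1}\|\le\Gamma,\qquad \|\Psi\|\le c,\qquad \|r''\|\le M. \tag{5}$$

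Set

$$\ell=1+a,\qquad \kappa=\ell\Gamma,\qquad H=Mc^2\Gamma^2,\qquad \mu=\frac1{12\kappa^2}.$$

Then $\|L\|\le\ell$, and $\Gamma\ge1$ because $Lw=w$. With $\sigma_1\ge\sigma_2\ge\cdots$ denoting singular values, let $D\ge1$, $D_*\ge1$ and $D_k$ be bounds, valid for all $i$ and on all of $\Omega$, such that

$$\sum_j\sigma_j^2(B_i)\le D,\qquad \sum_j\frac{\sigma_j^2(B_i)}{\sigma_j^2(B_i)+\mu}\le D_*,\qquad \sum_{j>k}\sigma_j^2(B_i)\le D_k. \tag{6}$$

Strongly damped modes contribute almost nothing to these sums.

## III. A REDUCED SCHEME WITH ONE DIRECTION

### A. Reduction by least-squares projection

Choose a subspace $V_i$ of dimension at most $n$ at each point. Let $z$ minimize $\|r-Lz\|$ subject to $z_i\in V_i$, and update the loop by

$$X\longrightarrow X+h\,\Psi z,\qquad h=\min\Big\{1,\frac1{2H\|r\|}\Big\}. \tag{7}$$

For $n=1$, write $z_i=\zeta_ie_i$ with a unit vector $e_i$, and put $b_i=B_ie_i$. The minimization is then the scalar cyclic tridiagonal system

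$$(1+|b_i|^2)\zeta_i-(e_i\cdot b_{i-1})\zeta_{i-1}-(b_i\cdot e_{i+1})\zeta_{i+1}=e_i\cdot r_i-b_i\cdot r_{i+1}. \tag{8}$$

Its matrix is symmetric with spectrum in $[\Gamma^{-2},\ell^2]$. It is assembled in one sweep and solved in $O(N)$ operations. If a construction below gives a zero direction, any unit vector may replace it.

The quality of the frames is measured by $s=\|Lz\|$. Since $Lz$ is an orthogonal projection of $r$,

$$s^2=\|r\|^2-\|r-Lz\|^2=\max_{z'_i\in V_i}\big[2\langle r,Lz'\rangle-\|Lz'\|^2\big]. \tag{9}$$

We say that a random choice of frames *captures a fraction* $\theta$ if $\mathbb E\,s^2\ge\theta\|r\|^2$ at every loop in $\Omega$.

**Theorem 1.** Let Assumption A hold, and let each step (7) use freshly drawn frames that capture a fraction $\theta>0$. Then the iterates $X^k$, starting at $X^0=\bar X$, stay in $\Omega$, and their defect never increases. They converge almost surely to a cycle, and

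$$\mathbb E\|r(X^k)\|\le(1-\theta h_0/4)^k\,\|r(\bar X)\|, \tag{10}$$

where $h_0$ is the first step size. A step with $h=1$ also satisfies

$$\mathbb E\|r(X+\Psi z)\|\le\big(\sqrt{1-\theta}+\tfrac12H\|r\|\big)\|r\|. \tag{11}$$

*Proof.* If $s=0$ the loop does not move, so let $s>0$. We have $\|\Psi z\|\le c\Gamma s$. For $0\le h'\le h$, Taylor's formula gives

$$\|r(X+h'\Psi z)\|\le\|r-h'Lz\|+\tfrac12Hh'^2s^2, \tag{12}$$

as long as the segment from $X$ to $X+h'\Psi z$ lies in $\Omega$. Moreover,

$$\|r-h'Lz\|^2=\|r\|^2-(2h'-h'^2)s^2\le\|r\|^2-h's^2.$$

The first term on the right of Eq. (12) is therefore at most $\|r\|-h's^2/(2\|r\|)$. Using $Hh'\le1/(2\|r\|)$, we obtain

$$\|r(X+h'\Psi z)\|\le\|r\|-\frac{h's^2}{4\|r\|}. \tag{13}$$

The segment starts inside $\Omega$, since the derivative of the squared defect at $h'=0$ is $-2s^2$. At a first exit point, Eq. (13) would make the defect strictly smaller than $\|r(\bar X)\|$, so the segment could be continued in $\Omega$. Hence Eq. (13) holds up to $h'=h$.

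The defect does not increase, so $h\ge h_0$ at every step. Taking expectations in Eq. (13) gives Eq. (10). The step lengths are at most $c\Gamma\|r(X^k)\|$ and thus have a finite expected sum. The loops therefore converge almost surely, and the limit has zero defect. Equation (11) follows from Eq. (12), Eq. (9) and Jensen's inequality. ∎

Assumption A can be checked locally. Write $\bar r=r(\bar X)$. Suppose that the conditions on $\bar v_i\cdot w_i$ and in Eq. (5) hold on the closed ball of radius $4c\Gamma\|\bar r\|$ about $\bar X$, and that

$$H\|\bar r\|<1/4. \tag{14}$$

On the boundary of this ball, Taylor's formula gives

$$\|r\|\ge4\|\bar r\|-\|\bar r\|-8H\|\bar r\|^2>\|\bar r\|.$$

So $\Omega$ lies in the ball, Assumption A holds, and $h=1$ throughout. Kantorovich's condition for the full Newton method, expressed through the same bounds, is $H\|\bar r\|\le1/2$ [18]. Thus the guaranteed basin does not shrink with $n$ or $\theta$.

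### B. Construction of the local directions

We first recall why transported frames have to be large. Linearize about a cycle with $n_u$ multipliers outside the unit circle. Let the frames contain the velocity and satisfy $A_iV_i=V_{i+1}$, which is the limit aimed at in Ref. [13]. Then $K$ preserves $V=\bigoplus V_i$.

A correction in $V$ leaves $r$ unchanged modulo $V$. A step of forward evolution, $z=r$, replaces $r$ by $Kr$. If $n\le n_u$, the frames carry the trivial multiplier and at most $n_u-1$ unstable ones, so $K$ has an expanding eigenvalue on the quotient by $V$. For almost every initial defect, no sequence of these two steps converges. Hence $n\ge n_u+1$, which is the familiar requirement of Newton–Picard methods [4,5].

Randomness alone does not remove the difficulty. If one-dimensional frames are drawn independently of $r$, the mean of the projector onto $LV$ has trace $N$ in a space of dimension $Nd$. For some defect, the captured fraction is then at most $1/d$.

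The way out is suggested by the identity

$$z^*=r+Kz^*. \tag{15}$$

The full correction is the defect plus a vector that has been evolved over one segment. We therefore use both the defect and the evolved noise

$$\xi=K\eta, \tag{16}$$

where the $\eta_i$ are independent standard Gaussian vectors. The covariance $C=KK^T$ of $\xi$ is block diagonal, with $C_i=B_{i-1}B_{i-1}^T$.

**Theorem 2.** Under the bounds (5) and (6), the following frames are available without $K^T$.

(a) Toss one fair coin, and take either $e_i\parallel r_i$ for all $i$ or $e_i\parallel\xi_i$ for all $i$. This frame has $n=1$, needs no parameters, and captures $\theta=1/(8\kappa^2D)$. A step costs at most two sweeps.

(b) Let $m=\lceil21\kappa\sqrt{DD_*}\rceil$. The recursion (21) below gives a frame with $n=1$ that captures $\theta=3/4$. A step costs at most $3m+1$ sweeps.

(c) For $4\le n\le d$, let $V_i$ be spanned by $r_i$ and $n-1$ independent copies of $\xi_i$. This frame captures $\theta=1-\kappa^2D_{n-3}$. A step costs $2n-1$ sweeps.

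In (a) and (b), the storage is $O(Nd)$ and the remaining arithmetic is $O(Nd)$ per sweep.

Each step also takes one nonlinear integration to evaluate $r$. Theorems 1 and 2(b) together give the bound announced in the Introduction, since under Eq. (14) each step multiplies the expected defect by at most $13/16$.

The proofs use one moment estimate. For a vector $g$ on the loop, define

$$\hat g_i=(\xi_i\cdot g_i)\,\xi_i,\qquad G=\langle g,Cg\rangle=\|K^Tg\|^2.$$

For a block diagonal positive semidefinite $W$, the Gaussian fourth-moment formula gives

$$\mathbb E\,\hat g_i^TW_i\hat g_i=\operatorname{tr}(W_iC_i)\,g_i^TC_ig_i+2g_i^TC_iW_iC_ig_i.$$

Since $C_iW_iC_i\preceq\operatorname{tr}(W_iC_i)\,C_i$, it follows that

$$\mathbb E\,\hat g=Cg,\qquad \mathbb E\langle\hat g,W\hat g\rangle\le3G\,\max_i\operatorname{tr}(W_iC_i). \tag{17}$$

Each point has its own coefficient, so Eq. (17) contains a maximum over $i$ rather than a sum. This is what removes the factor $N$. From now on, put $\beta=1/(3\ell^2D)$.

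*Proof of (a).* Let $\omega=\|K^Tr\|/\|r\|$. For the frame along the defect, we have $\langle r,Lr\rangle\ge(1-\omega)\|r\|^2$. Testing Eq. (9) with multiples of $r$ gives

$$s^2\ge\frac{(1-\omega)_+^2}{\ell^2}\,\|r\|^2. \tag{18}$$

For the frame along the noise, take $g=L^Tr$ and test Eq. (9) with $z'=\beta\hat g$. By Eq. (17) with $W=I$,

$$\mathbb E\,s^2\ge2\beta G-3\beta^2\ell^2DG=\beta G.$$

The operators $K$ and $L=I-K$ commute, so

$$G=\|K^TL^Tr\|^2=\|L^TK^Tr\|^2\ge\omega^2\|r\|^2/\Gamma^2.$$

Hence

$$\mathbb E\,s^2\ge\frac{\omega^2}{3\kappa^2D}\,\|r\|^2. \tag{19}$$

The bounds (18) and (19) cannot both be small. Since $(1-\omega)_++\omega\ge1$, the Cauchy–Schwarz inequality yields

$$\frac{(1-\omega)_+^2}{\ell^2}+\frac{\omega^2}{3\kappa^2D}\ge\frac1{\ell^2+3\kappa^2D}\ge\frac1{4\kappa^2D}.$$

Averaging over the coin proves the claim. ∎

*Proof of (b).* Following Eq. (15), we seek a direction $r+y$. Its linear residual is $r-L(r+y)=Kr-Ly$, so we minimize

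$$\phi(y)=\tfrac12\|Ly-Kr\|^2,$$

which vanishes at $y^*=Kz^*$. The gradient at a point $p$ is $g=L^T\varrho$, where $\varrho=p-K(p+r)$. Although $g$ involves the transpose, $\hat g$ does not, because

$$\xi_i\cdot g_i=\xi_i\cdot\varrho_i-(B_i\xi_i)\cdot\varrho_{i+1}. \tag{20}$$

Thus $\hat g$ costs three sweeps, for $\varrho$, $\xi$ and $K\xi$.

We use a momentum recursion of Nesterov's type [14,15]. Set

$$\alpha=\frac{24\Gamma^2}{m(m+1)},\qquad \alpha_k=\alpha(k+1),\qquad S_k=\frac{\alpha k(k+1)}2,$$

so that $S_{k+1}=S_k+\alpha_k$ and $S_m=12\Gamma^2$. Starting from $y_0=q_0=0$, iterate for $k=0,\dots,m-1$:

$$p_k=\frac{S_ky_k+\alpha_kq_k}{S_{k+1}},\qquad y_{k+1}=p_k-\beta\hat g,\qquad q_{k+1}=q_k-\alpha_k\hat g. \tag{21}$$

Here $\hat g$ is evaluated at $p_k$ with fresh noise. The frame is $e_i\parallel(r+y_m)_i$.

The usual analysis would measure $q_k$ in the metric $C^{-1}$ and produce a factor of the rank of $C_i$, which is $d-1$. We use instead

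$$W=(C+\mu I)^{-1},\qquad R_k=\tfrac12\langle q_k-y^*,W(q_k-y^*)\rangle.$$

Then $\operatorname{tr}(W_iC_i)\le D_*$ and $WC=I-\mu W$. Conditionally on the first $k$ steps, Eq. (17) gives

$$\mathbb E\,\phi(y_{k+1})\le\phi(p_k)-\tfrac12\beta G, \tag{22}$$

$$\mathbb E\,R_{k+1}\le R_k-\alpha_k\langle g,q_k-y^*\rangle+\alpha_k\mu\langle g,W(q_k-y^*)\rangle+\tfrac32\alpha_k^2D_*G. \tag{23}$$

We bound the two middle terms of Eq. (23). Since $\phi$ is quadratic with minimum zero, $\langle g,p_k-y^*\rangle=2\phi(p_k)$. Also $\alpha_k(q_k-p_k)=S_k(p_k-y_k)$. Convexity then gives

$$-\alpha_k\langle g,q_k-y^*\rangle\le-2\alpha_k\phi(p_k)+S_k[\phi(y_k)-\phi(p_k)].$$

Next, $W\preceq I/\mu$ and $\|g\|^2\le2\ell^2\phi(p_k)$ imply

$$\mu\langle g,W(q_k-y^*)\rangle\le2\ell\sqrt{\mu\,\phi(p_k)R_k}\le\phi(p_k)+\mu\ell^2R_k.$$

Insert these bounds into Eq. (23) and add $S_{k+1}$ times Eq. (22). The terms in $\phi(p_k)$ cancel. For $\Phi_k=S_k\phi(y_k)+R_k$ we are left with

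$$\mathbb E\,\Phi_{k+1}\le(1+\alpha_k\mu\ell^2)\Phi_k+\tfrac12G\,(3\alpha_k^2D_*-\beta S_{k+1}). \tag{24}$$

Because $S_{k+1}\ge\alpha(k+1)^2/2$, the last bracket is nonpositive if $6\alpha D_*\le\beta$. This condition reads $m(m+1)\ge432\kappa^2DD_*$ and holds by the choice of $m$. As $\mu\ell^2S_m=1$, iterating Eq. (24) gives $\mathbb E\,\Phi_m\le\mathrm e\,R_0$.

Finally, $K^T(KK^T+\mu I)^{-1}K\preceq I$ shows that $2R_0\le\|z^*\|^2\le\Gamma^2\|r\|^2$. Therefore

$$\mathbb E\|r-L(r+y_m)\|^2=2\,\mathbb E\,\phi(y_m)\le\frac{\mathrm e\,\Gamma^2}{S_m}\|r\|^2=\frac{\mathrm e}{12}\|r\|^2<\frac14\|r\|^2.$$

The least-squares step along this frame does at least as well, so $\theta=3/4$. ∎

*Proof of (c).* Let $\Pi$ project orthogonally, at each point, onto the span of the $n-1$ noise vectors. The vector $z'=r+\Pi Kz^*$ lies in the frames, and Eq. (15) gives

$$r-Lz'=L(I-\Pi)Kz^*.$$

It is enough to show that $\mathbb E|(I-\Pi_{i+1})B_iy|^2\le D_k|y|^2$ for fixed $y\in\mathbb R^d$ and $k=n-3$. We use the argument of Ref. [17].

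In singular vector coordinates, write $B_i=\operatorname{diag}(\Sigma_1,\Sigma_2)$ with $\Sigma_1$ of order $k$. Split $y$ and the $d\times(n-1)$ Gaussian matrix $\Xi$ of noise samples in the same way. The vector $B_i\Xi\,\Xi_1^+y_1$ is in the span, and it differs from $B_iy$ by $\Sigma_2(y_2-\Xi_2\Xi_1^+y_1)$. The mean square of this difference is

$$|\Sigma_2y_2|^2+\|\Sigma_2\|_F^2\;y_1^T\,\mathbb E(\Xi_1\Xi_1^T)^{-1}y_1.$$

The mean of the inverse Wishart matrix is $I/(n-k-2)=I$, so the expression is at most $D_k|y|^2$. Summing over $i$ gives $\mathbb E\|r-Lz'\|^2\le\kappa^2D_k\|r\|^2$. ∎

## IV. APPLICATION AND DISCUSSION

### A. Long hyperbolic cycles

The constants $a,c,D,D_*$ are maxima over single segments. The same is true of $M$, since each nonlinear term in Eq. (2) involves one segment and $\sum_i|\delta X_i|^4\le\|\delta X\|^4$. Only $\Gamma$ refers to the whole loop, and a standard dichotomy argument bounds it.

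Take the loop on a cycle with $\bar v_i=w_i$, so that $Q=\operatorname{diag}(Q_i)$ is an orthogonal projector. Let $K_\perp=QK$ on the range of $Q$. Hyperbolicity means that there are complementary invariant projectors $\Pi^s,\Pi^u$ and constants $C_0$ and $\rho<1$ with

$$\|K_\perp^k\Pi^s\|\le C_0\rho^k,\qquad \|K_\perp^{-k}\Pi^u\|\le C_0\rho^k\qquad(k\ge0).$$

Using $KQ=K$, one checks that

$$(I-K_\perp)^{-1}=\sum_{k\ge0}K_\perp^k\Pi^s-\sum_{k\ge1}K_\perp^{-k}\Pi^u,\qquad L^{-1}=I+K(I-K_\perp)^{-1}Q.$$

Consequently,

$$\|L^{-1}\|\le1+aC_0\frac{1+\rho}{1-\rho}. \tag{25}$$

A change of loop changes $L$ by $\max_i\|\delta B_i\|$ in norm. Twice the bound (25) therefore holds for all loops that are close enough to the cycle point by point.

In a compact uniformly hyperbolic set without equilibria, with flight times in a fixed compact subinterval of $(0,\infty)$, all these constants are common to all cycles. The threshold (14) and the number of sweeps are then independent of the period, and the total work is linear in it. For a guess cut from a nearly recurrent trajectory, $\|\bar r\|$ is just the closing gap.

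### B. A system with many unstable directions

Removing the large frames might be expected to raise the number of integrations by a factor that grows with $n_u$. The next example shows that, at fixed $\kappa$, the count in Theorem 2(b) has the best possible order. It adapts to loops the idea behind the transpose-free lower bound of Dereziński, Epperly and Meyer [19].

Take independent uniformly distributed rotations $O_i=\exp\Theta_i\in SO(n_u)$, with $\Theta_i$ antisymmetric, and a fixed vector $b\ne0$. For $\vartheta\in\mathbb R/N\mathbb Z$ and $y\in\mathbb R^{n_u}$, consider

$$\dot\vartheta=1,\qquad \dot y=\chi_1(\vartheta-i)(I\ln4+\Theta_i)y+\chi_2(\vartheta-i)\,b,\qquad i\le\vartheta\le i+1. \tag{26}$$

Here $\chi_1,\chi_2$ are smooth bumps of unit integral, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. One segment maps $y$ to $4O_iy+b$, and the flow has a cycle with $n_u$ unstable directions.

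At the guess $\vartheta_i=i$, $y_i=0$, $t_i=1$, the defect is $r_i=(0,b)$ and $B_i=0\oplus4O_i$. We may take $\kappa=5$, $D=16n_u$ and $D_*=n_u$. The construction in Theorem 2(b) thus achieves

$$\mathbb E\|r-Lz\|^2\le\tfrac14\|r\|^2 \tag{27}$$

in $O(n_u)$ sweeps.

**Theorem 3.** Consider any procedure that is given $r$ and learns about the flow (26) only through $J$ adaptively chosen sweeps. It may be randomized and may use unlimited storage. If its output satisfies Eq. (27), with the mean also taken over the $O_i$, then $J+1>n_u/7$.

*Proof.* We may assume $J+1<n_u$. We may also drop the $\vartheta$ components of $z$, which only add to the residual.

Fix $i$, and condition on the other rotations and on the random numbers of the procedure. Regard $z_i$ as one more input to $O_i$. Orthonormalize the $J+1$ inputs in order, substituting a new direction whenever an input depends on earlier ones. Each resulting vector is determined by the earlier answers. By invariance of the uniform measure, its image under $O_i$ is uniform on the unit sphere orthogonal to those answers.

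The images therefore span a uniformly distributed subspace of dimension $J+1$, which contains $O_iz_i$. Its projector $\Pi_i$ satisfies $\mathbb E|\Pi_ib|^2=(J+1)|b|^2/n_u$. Now

$$|\langle r,Lz\rangle|\le\Big[\|r\|+4\Big(\sum_i|\Pi_ib|^2\Big)^{1/2}\Big]\|z\|,\qquad \|Lz\|\ge3\|z\|.$$

For $z\ne0$ we have $\|r\|^2-\|r-Lz\|^2\le\langle r,Lz\rangle^2/\|Lz\|^2$, and for $z=0$ the left side vanishes. Hence

$$\|r\|^2-\mathbb E\|r-Lz\|^2\le\frac29\Big(1+16\,\frac{J+1}{n_u}\Big)\|r\|^2.$$

Equation (27) forces $(J+1)/n_u\ge19/128>1/7$. ∎

The theorem covers Newton–Picard and Newton–Krylov iterations built on the segment maps. On this family, unrestarted GMRES must store of order $n_u$ loops, and transported frames need more than $n_u$ vectors per point. Both spend of order $Ndn_u^2$ operations or more on orthogonalization. The present scheme uses the least possible order of sweeps, $O(Nd)$ storage and $O(Ndn_u)$ further operations. The saving in storage and in linear algebra is a factor of order $n_u$.

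The theorem does not cover methods that exploit the vector field inside a segment, such as that of Ref. [9].

### C. The Kuramoto–Sivashinsky system

As in Ref. [13], consider the odd $2\pi$-periodic solutions of

$$u_t=(u^2)_x-u_{xx}-\nu u_{xxxx},\qquad 0<\nu\le1,$$

truncated to $d$ Fourier modes and measured in the $L^2$ norm. Suppose that $|u_x|\le U$ along the segments, and put $\gamma=U+1/(2\nu)$. Let the flight times lie in $[1/(2\gamma),1/\gamma]$, and let $\|Q_i\|\le2$. The last condition holds near a cycle, where $Q_i$ is nearly orthogonal.

A perturbation $\psi$ with orthonormal Fourier coefficients $\psi_k$ obeys

$$\frac12\frac d{dt}\int\psi^2=\int(u_x\psi^2+\psi_x^2-\nu\psi_{xx}^2)\le\sum_k\Big(\gamma-\frac\nu2k^4\Big)\psi_k^2,$$

where we used $k^2\le1/(2\nu)+\nu k^4/2$. The logarithmic growth rate of a $j$-dimensional volume is the trace of the linearized operator on the corresponding subspace [20]. It is therefore at most

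$$\sum_{k\le j}(\gamma-\nu k^4/2)\le j\gamma-\nu j^5/10.$$

Since $\sigma_j^j\le\sigma_1\cdots\sigma_j$, we obtain

$$\sigma_j(B_i)\le2\mathrm e\,\exp[-(j/j_0)^4],\qquad j_0=\Big(\frac{20\gamma}\nu\Big)^{1/4}=\frac{[10(1+2\nu U)]^{1/4}}{\sqrt\nu}. \tag{28}$$

We bound the sums (6) by integrals, using $(x+x')^4\ge x^4+x'^4$ for $x,x'\ge0$. For $D_*$, each term is at most $\min\{1,\sigma_j^2/\mu\}$, and we split the integral at $j_0[\ln(19\kappa)]^{1/4}$. The admissible values are

$$a=2\mathrm e,\qquad D=30j_0,\qquad D_*=j_0\big(1+[\ln(19\kappa)]^{1/4}\big),\qquad D_k=30j_0\,\mathrm e^{-2(k/j_0)^4}. \tag{29}$$

Under Eq. (14), one direction per point therefore reduces the expected defect by a factor $\varepsilon$ in

$$O\big(\kappa\,j_0\,[\ln(19\kappa)]^{1/8}\ln(1/\varepsilon)\big)$$

sweeps. At fixed $\nu U$, the number $j_0$ is proportional to the system size $\nu^{-1/2}$.

Neither $d$ nor the stiffness $\nu d^4$ appears in Eq. (29). The stiffness is left to the time integrator, and the extra damping and averaging of high modes used in Ref. [13] are not needed. The constants $\kappa$ and $H$ depend on the particular cycle, and we do not estimate them for this equation.

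If more memory is available, Theorem 2(c) and Eq. (11) bound the linear part of the contraction factor per step by

$$\kappa\sqrt{30j_0}\,\exp\big[-\big((n-3)/j_0\big)^4\big].$$

The full Newton step is thus approached faster than exponentially in $n$, with no preliminary alignment of the frames.

## V. SUMMARY

The dimension needed in a reduced variational search depends on how its frames are made. Invariant frames combined with forward evolution need at least $n_u+1$ directions. Frames drawn from the defect and from evolved noise need only one. The resulting iteration decreases the defect monotonically, converges almost surely, and stores a fixed number of loops. At fixed condition number, its number of sweeps has the optimal order in $n_u$ on the family of Sec. IV B. This answers the question raised in Ref. [13] for the segmented form of the method. It also supports the suggestion made there that changing frames can make up for a small dimension, although we have not analyzed that particular computation.

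The result has limits. The scheme has not been tested numerically, and the constants in the estimates are large. The condition number grows near bifurcations and in the presence of nearly neutral modes, and continuous symmetries must be removed beforehand. The accelerated frame requires upper bounds for $a,\Gamma,D,D_*$, whereas the coin-toss frame requires none but has a slower guaranteed rate. When an adjoint code exists, conjugate gradients on the normal equations solve Eq. (4) in $O(\kappa\ln(1/\varepsilon))$ forward and adjoint sweeps [19], and Theorem 3 shows that forward sweeps alone cannot match this in general. Whether the factor $\kappa$ in Theorem 2(b) is necessary when only $O(Nd)$ numbers are stored remains open.
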